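\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\iid}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal regularity for fully nonlinear obstacle-type problems without convexity or H\"older continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the obstacle-type problem
\[
\begin{cases}
F(D^2u,x)=f(x) & \text{a.e. in } B_1\cap\Omega,\\
|D^2u|\le K & \text{a.e. in } B_1\setminus\Omega,
\end{cases}
\]
where $F$ is uniformly elliptic and only measurable in $x$. We prove that $u$ is locally $C^{1,1}$ whenever the equations $F(D^2v,x)=f+g$, with $g$ H\"older continuous, have a $C^{1,1}$ estimate and a Harnack-type inequality for $|D^2v|$. This gives optimal regularity for data of Dini mean oscillation and for all operators with Evans--Krylov estimates, convex or not. In the plane it applies to every uniformly elliptic operator, with data that are Dini continuous in one variable and measurable in the other. A linear example with continuous coefficients shows that the $C^{1,1}$ estimate by itself is not inherited by the obstacle-type problem.
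\end{abstract}

\section{Introduction}

Many free boundary problems from potential theory, superconductivity and optimal stopping have a common structure: the solution satisfies an elliptic equation in an unknown region and has bounded second derivatives elsewhere \cite{CKS,CS,PSU}. The model case is the no-sign obstacle problem
\[
\Delta u=f\chi_{\{u\neq0\}}\quad\text{in }B_1\subset\mathbb R^n .
\]
Because the right-hand side jumps, $C^{1,1}$ is the best regularity one can hope for. Caffarelli, Karp and Shahgholian \cite{CKS} proved it for constant $f$. Andersson, Lindgren and Shahgholian \cite{ALS} proved it whenever $\Delta v=f$ has a $C^{1,1}$ solution. For the Laplacian, therefore, the free boundary imposes no additional condition on the data.

The nonlinear theory concerns $W^{2,n}(B_1)$ solutions of
\begin{equation}\label{main}
\begin{cases}
F(D^2u,x)=f(x) & \text{a.e. in } B_1\cap\Omega,\\
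|D^2u|\le K & \text{a.e. in } B_1\setminus\Omega.
\end{cases}
\end{equation}
Figalli and Shahgholian \cite{FS} obtained interior $C^{1,1}$ regularity for convex or concave $F=F(M)$ and $f=1$. Indrei and Minne \cite[Theorem 2.1]{IM} extended this to convex or concave operators with $F$ and $f$ H\"older continuous in $x$. Close to a flat fixed boundary, Ara\'ujo, Minne and Pimentel \cite{AMP} replaced convexity by differentiability. These proofs combine a BMO estimate for $D^2u$, as in \cite{CH}, with a dichotomy from \cite{ALS}: either $u$ grows at most quadratically, or the density of $B_1\setminus\Omega$ decays. Equations with structure only for large Hessians also appear in the work of Krylov \cite{Kr} and of Acharya and Verma \cite{AV}.

In their survey \cite[\S2.2]{FS2}, Figalli and Shahgholian ask a general question about matching regularity. If $u$ has a certain smoothness outside $\Omega$, and the equation in $\Omega$ yields the same smoothness, does it persist across $\partial\Omega$? We study this question for $C^{1,1}$ regularity.

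Theorem \ref{transfer} gives a positive answer. Suppose that the equation without free boundary, with H\"older perturbations of $f$ allowed, has a $C^{1,1}$ estimate and a Harnack-type inequality for the norm of the Hessian. Then both estimates pass to \eqref{main}. Neither convexity nor continuity in $x$ is assumed, $\Omega$ may be any measurable set, and $u$ need only be a viscosity solution. The Harnack-type inequality is weaker than a $C^2$ estimate with an arbitrary modulus of continuity, and it cannot be omitted. Indeed, Theorem \ref{counter} shows that without it the answer is negative, even for a linear operator in the plane with continuous coefficients.

As an application we improve the theorem of \cite{IM} in Corollary \ref{dini}. H\"older continuity is replaced by Dini mean oscillation, and convexity by the Evans--Krylov estimate for the frozen operators. The bound is linear in $K$ and $\|u\|_{L^\infty}$. If $n=2$ or $F$ is linear, the data may be merely measurable in one direction.

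The proof uses no BMO estimate and no decay in measure. We compare $u$ with a solution of
\[
F(D^2v,x)=f+\Phi(v-u),\qquad \Phi(t)=c\,\sgn(t)|t|^\alpha\ \text{ near }t=0,\quad 0<\alpha<1 .
\]
The added term is H\"older continuous, so the assumed estimates apply to $v$. If $D^2v$ is of moderate size somewhere in a small ball, the Harnack-type inequality improves the quadratic growth of $u$. Otherwise $D^2v$ is large throughout the ball, and $u$ can be compared with small perturbations of $v$ as if there were no free boundary. Since $\Phi$ is a strong absorption term, $v-u$ then vanishes identically in a smaller ball. Such dead cores, and the barrier that detects them, are classical \cite{Di}.

The main theorem is proved in \S\ref{sec2}, its hypotheses are verified for Dini data in \S\ref{sec3}, and \S\ref{sec4} contains the counterexamples.

\subsection{Setup}

Let $n\ge2$, let $\mathcal S$ be the space of symmetric matrices with the operator norm $|\cdot|$, and let $\mathcal P^\pm$ be the Pucci operators with constants $0<\lambda_0\le\lambda_1$. Suprema and infima of measurable functions are essential ones. The functions $F:\mathcal S\times B_1\to\mathbb R$ and $f:B_1\to\mathbb R$ are Borel, and $f$ is bounded. We always assume:
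\begin{description}
\item[(H1)] $F(0,x)=0$ for all $x$.
\item[(H2)] $\mathcal P^-(M-N)\le F(M,x)-F(N,x)\le\mathcal P^+(M-N)$ for all $M,N,x$.
\end{description}

Equations are understood in the $L^n$-viscosity sense of \cite{CCKS}. A continuous function $u$ satisfies $G(D^2u,x)\ge0$ if $u-\varphi$ has no local maximum in an open set $O$ whenever $\varphi\in W^{2,n}_{\rm loc}(O)$ and $G(D^2\varphi,x)\le-\epsilon$ a.e. in $O$ for some $\epsilon>0$. Supersolutions are defined symmetrically. We use the following known facts for uniformly elliptic $G$ with $G(0,\cdot)$ bounded.
\begin{itemize}
\item For $W^{2,n}_{\rm loc}$ functions, the viscosity and a.e. inequalities are equivalent. The ABP estimate, the interior and global H\"older estimates, and stability under uniform limits hold \cite{CCKS,CC}.
\item Let $\Psi(t,x)$ be bounded, uniformly continuous, and nondecreasing in $t$. Then $G(D^2v,x)=\Psi(v,x)$ has a solution $v\in C(\overline B)$ in any ball $B$, with any prescribed continuous boundary values \cite{CKLS}. Uniqueness is not needed.
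\end{itemize}

Fix $\alpha\in(0,1)$ and put $|g|_{B_r(y)}:=\|g\|_{L^\infty(B_r(y))}+r^\alpha[g]_{C^\alpha(B_r(y))}$. Our main hypothesis involves only the equation without free boundary.
\begin{description}
\item[(S)] There exist $H\ge1$, $\kappa\ge0$ and a nondecreasing $\sigma:(0,1]\to(0,1]$ with $\sigma(0+)=0$ such that the following holds. If $B=B_r(y)\subset B_1$, $g\in C^\alpha(B)$, and $v$ is a bounded solution of $F(D^2v,x)=f+g$ in $B$, then $v\in C^{1,1}(B_{r/2}(y))$ and, for $0<t\le1/2$,
\begin{align}
\sup_{B_{r/2}(y)}|D^2v|&\le H\Big(r^{-2}\|v\|_{L^\infty(B)}+|g|_B+\kappa\Big),\tag{S1}\label{S1}\\
\sup_{B_{tr}(y)}|D^2v|&\le H\Big(\inf_{B_{tr}(y)}|D^2v|+\sigma(t)\,r^{-2}\|v\|_{L^\infty(B)}+|g|_B+\kappa\Big).\tag{S2}\label{S2}
\end{align}
\end{description}

The remaining conditions are used only to verify (S). Let
\[
\beta(x,y):=\sup_{M\in\mathcal S}\frac{|F(M,x)-F(M,y)|}{1+|M|}+|f(x)-f(y)|,
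\]
and let $\omega\ge0$ be nondecreasing with $\int_0^1\omega(r)\,dr/r<\infty$.
\begin{description}
\item[(H3)] There exist $\bar\alpha\in(0,1)$ and $C_E$ such that, for all $y\in B_1$ and $M\in\mathcal S$, solutions of $F(M+D^2h,y)=F(M,y)$ in $B_1$ satisfy $\|h\|_{C^{2,\bar\alpha}(B_{1/2})}\le C_E\|h\|_{L^\infty(B_1)}$.
\item[(H4)] Every ball $B_r(z)\subset B_1$ contains a point $y$ with $\big(\fint_{B_r(z)}\beta(x,y)^n\,dx\big)^{1/n}\le\omega(r)$.
\item[(H5)] Either $n=2$ or $F$ is linear in $M$. Moreover, $\beta(x,y)\le\omega(|x-y|)$ whenever $x_n=y_n$.
\end{description}

\begin{rem}
Condition (H3) holds if each $F(\cdot,y)$ is convex or concave \cite[Chapter 6]{CC}, if each is the minimum of a convex and a concave operator \cite{CaC}, and for all $F$ if $n=2$ \cite{N}. Some condition of this kind is needed, since for $n\ge5$ there are equations $F(D^2u)=0$ with solutions that are not $C^{1,1}$ \cite{NV}. It is classical that the Dini condition on a modulus of continuity of $f$ cannot be relaxed, already for $\Delta u=f$.
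\end{rem}

\begin{rem}
If $F(M)=\tr M$ and $f=\Delta V$ with $V\in C^{1,1}(B_1)$, then (S) holds with $\kappa=\sup|D^2V|$. To see this, subtract from $V$ its tangent plane at $y$ and apply the Schauder estimate to $v-V$. Thus (S) includes the hypothesis of \cite{ALS}.
\end{rem}

\section{$C^{1,1}$ regularity}\label{sec2}

We work with a form of \eqref{main} that makes sense for continuous functions. For $k\ge0$ let $\psi_k(M):=\big(k-\frac{\lambda_0}{2}|M|\big)^+$, and consider
\begin{equation}\label{relaxed}
|F(D^2u,x)-f|\le\psi_k(D^2u).
\end{equation}
This means that $u$ is a subsolution for $F-f+\psi_k$ and a supersolution for $F-f-\psi_k$. Both operators are uniformly elliptic. Hence every $W^{2,n}$ solution of \eqref{main}, with $\Omega$ measurable, solves \eqref{relaxed} with
\begin{equation}\label{kK}
k=(n\lambda_1+\lambda_0)K+\|f\|_{L^\infty(B_1)} .
\end{equation}

\begin{thm}\label{transfer}
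Assume {\rm (H1)}, {\rm (H2)} and {\rm (S)}. There exist a constant $\overline H$ and a modulus $\overline\sigma$, depending only on $n,\lambda_0,\lambda_1,\alpha,H,\sigma$, with the following property. Let $k\ge0$, $B_r(y)\subset B_1$ and $g\in C^\alpha(B_r(y))$, and let $u$ be a bounded solution of
\[
|F(D^2u,x)-f-g|\le\psi_k(D^2u)\quad\text{in }B_r(y).
\]
Then $u\in C^{1,1}(B_{r/2}(y))$, and $u$ satisfies \eqref{S1} and \eqref{S2} with $(\overline H,\overline\sigma,\kappa+k)$ in place of $(H,\sigma,\kappa)$. In particular, every $W^{2,n}(B_1)$ solution of \eqref{main} belongs to $C^{1,1}(B_{1/2})$.
\end{thm}

The case $k=0$ of the conclusion is (S) itself. So the two estimates hold for the obstacle-type problem if and only if they hold for the equation.

\begin{cor}\label{dini}
Assume {\rm (H1)}, {\rm (H2)}, and either {\rm (H3)}--{\rm (H4)} or {\rm (H5)}. Let $\Omega$ be measurable and let $u\in W^{2,n}(B_1)$ solve \eqref{main}. Then
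\[
\|D^2u\|_{L^\infty(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+K+1\big).
\]
Moreover, if $y\in B_{1/2}$, $\rho\le1/4$ and $|B_\rho(y)\setminus\Omega|>0$, then
\[
\|D^2u\|_{L^\infty(B_\rho(y))}\le C\big(\overline\sigma(2\rho)\|u\|_{L^\infty(B_1)}+K+1\big).
\]
The constant $C$ and the modulus $\overline\sigma$ depend only on $n,\lambda_0,\lambda_1,\omega,\sup|f|$ and, under {\rm (H3)}, on $\bar\alpha$ and $C_E$.
\end{cor}

\begin{proof}
By Proposition \ref{schauder} below, (S) holds with $\alpha=1/2$ and $\kappa=1$. Apply Theorem \ref{transfer} with $g=0$ and $k$ as in \eqref{kK}. The first bound is \eqref{S1} in $B_1$. The second is \eqref{S2} in $B_{1/2}(y)$, because $\inf_{B_\rho(y)}|D^2u|\le K$.
\end{proof}

\noindent{\bf Standing assumptions:} In the rest of this section (H1), (H2) and (S) hold, and $C$ denotes constants depending only on $n,\lambda_0,\lambda_1,\alpha,H,\sigma$. These hypotheses and \eqref{relaxed} are preserved by the rescaling $u(y+rx)/r^2$ and by subtracting affine functions from $u$. Set
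\[
e(u;y,r):=r^{-2}\min_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B_r(y))}.
\]
Then $e(u;y,s)\le(r/s)^2e(u;y,r)$ for $s\le r$, and $e(u;y,r)\le\frac12\sup_{B_r(y)}|D^2u|$. Also,
\begin{equation}\label{second}
|u(y+h)+u(y-h)-2u(y)|\le4|h|^2e(u;y,|h|),
\end{equation}
so a uniform bound for $e$ at all centers and all small radii is a $C^{1,1}$ bound.

We first need a gradient estimate for bounded right-hand sides. It follows from the usual perturbation argument \cite{C}.

\begin{lem}\label{lip}
If $w$ is bounded and $|F(D^2w,x)-f|\le A$ in $B_r(y)\subset B_1$, then $w\in C^1(B_{r/2}(y))$ and
\[
\sup_{B_{r/2}(y)}|\nabla w|\le Cr\big(r^{-2}\|w\|_{L^\infty(B_r(y))}+A+\kappa\big).
\]
\end{lem}

\begin{proof}
We may take $B_r(y)=B_1$. Let $z\in B_{3/4}$ and $s\le1/8$, and solve $F(D^2h,x)=f$ in $B_s(z)$ with $h=w$ on the boundary. By \eqref{S1}, $h$ is locally $C^{1,1}$. Using $h\pm\frac{A'}{2n\lambda_0}(s^2-|x-z|^2)$ with $A'>A$ as test functions, we find $|w-h|\le As^2/(2n\lambda_0)$. For $t\le1/2$, \eqref{S1} gives $e(h;z,ts)\le H(e(h;z,s)+\kappa)$. Hence
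\[
e(w;z,ts)\le He(w;z,s)+Ct^{-2}(A+\kappa).
\]
Take $t=1/(4H^2)$, so that $H\sqrt t=1/2$, and iterate. This yields
\[
\sqrt s\,e(w;z,s)\le C\big(\|w\|_{L^\infty(B_1)}+A+\kappa\big)\qquad\text{for } z\in B_{3/4},\ s\le1/8 .
\]
By Campanato's characterization of H\"older spaces, this bounds $w$ in $C^{1,1/2}(B_{1/2})$.
\end{proof}

The next lemma is the main step. Where the dichotomy of \cite{ALS,FS,IM} gives decay of the coincidence set, it gives the equation in a whole ball.

\begin{lem}[Dichotomy]\label{dich}
There exists $\theta\in(0,1/4]$, depending only on $H$ and $\sigma$, such that if $u$ solves \eqref{relaxed} in $B_1$ and $B_r(y)\Subset B_1$, then at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $F(D^2u,x)=f$ in $B_{\theta r/2}(y)$;
\item[\rm(ii)] $e(u;y,\theta r)\le\frac12e(u;y,r)+C(k+\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k=0$ then (i) holds, so let $k>0$. After rescaling and subtracting an affine function, we may assume that $B_r(y)=B_1$, $u\in C(\overline B_1)$ and $N:=\|u\|_{L^\infty(B_1)}=e(u;0,1)$. Fix $\theta\le1/4$ with $8H\sigma(2\theta)\le1$, and define
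\[
m:=\frac2{1-\alpha},\qquad \tau:=\frac{\theta^2k}{4n\lambda_1m^2},\qquad
\Phi(t):=2k\,\sgn(t)\min\{|t/\tau|^\alpha,1\}.
\]
Let $v\in C(\overline B_1)$ be a solution of
\[
F(D^2v,x)=f+\Phi(v-u)\ \text{ in }B_1,\qquad v=u\ \text{ on }\partial B_1,
\]
and write $g:=\Phi(v-u)$. Since $|g|\le2k$ and $\psi_k\le k$, Lemma \ref{lip} shows that $u$ and $v$ are locally Lipschitz. Therefore $g\in C^\alpha_{\rm loc}(B_1)$, and $v\in C^{1,1}_{\rm loc}(B_1)$ by \eqref{S1}. In particular, $v$ is an admissible test function.

We claim that
\begin{equation}\label{close}
|u-v|\le\tau\quad\text{in }B_1 .
\end{equation}
If $\max(u-v)>\tau$, the maximum is attained at an interior point, and $g=-2k$ near this point. Then $F(D^2v,x)-f+\psi_k(D^2v)\le-k$ a.e. near it, which contradicts \eqref{relaxed}. The lower bound is symmetric.

By \eqref{close} and Lemma \ref{lip}, $|\nabla(v-u)|\le C(N+k+\kappa)$ in $B_{1/2}$. Since $[\Phi]_{C^\alpha}\le4k\tau^{-\alpha}\le Ck^{1-\alpha}$, Young's inequality gives
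\[
|g|_{B_{1/2}}\le2k+Ck^{1-\alpha}(N+k+\kappa)^\alpha\le\frac N{2H}+C(k+\kappa).
\]
Now apply \eqref{S2} to $v$ in $B_{1/2}$ with $t=2\theta$. As $|v|\le N+\tau$, we obtain
\begin{equation}\label{harn}
\sup_{B_\theta}|D^2v|\le H\inf_{B_\theta}|D^2v|+N+C(k+\kappa).
\end{equation}

\emph{Case 1: $\inf_{B_\theta}|D^2v|\le3k/\lambda_0$.} By \eqref{close} and \eqref{harn},
\[
e(u;0,\theta)\le\tfrac12\sup_{B_\theta}|D^2v|+\theta^{-2}\tau\le\tfrac12N+C(k+\kappa),
\]
which is (ii).

\emph{Case 2: $|D^2v|\ge3k/\lambda_0$ a.e. in $B_\theta$.} Fix $z\in B_{\theta/2}$. In $D:=B_{\theta/2}(z)\subset B_\theta$ consider
\[
b(x):=\tau\big(2|x-z|/\theta\big)^m .
\]
Then $0\le b\le\tau$ in $D$ and $b=\tau$ on $\partial D$. Since $m-2=\alpha m$,
\[
n\lambda_1|D^2b|\le4n\lambda_1m^2\theta^{-2}\tau\,(b/\tau)^\alpha=\tfrac12\Phi(b)\le k\quad\text{in }D .
\]
It follows that $|D^2(v\pm b)|\ge2k/\lambda_0$, and so $\psi_k(D^2(v\pm b))=0$ a.e. in $D$.

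Suppose that $\max_{\overline D}(u-v-b)=2\delta>0$. By \eqref{close} the maximum is attained inside $D$. Near a maximum point we have $u-v>b+\delta$. As $\Phi$ is odd and nondecreasing,
\[
g\le-\Phi(b+\delta)\le-\tfrac12\Phi(b)-\tfrac12\Phi(\delta)
\]
there. Thus, a.e. near this point,
\[
F(D^2(v+b),x)-f+\psi_k(D^2(v+b))\le g+n\lambda_1|D^2b|\le-\tfrac12\Phi(\delta)<0 ,
\]
which contradicts \eqref{relaxed}. Hence $u\le v+b$ in $D$, and symmetrically $u\ge v-b$. Since $b(z)=0$, we get $u(z)=v(z)$. So $u=v$ and $g=0$ in $B_{\theta/2}$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Rescale so that $B_r(y)=B_1$. Since $|g|_B\le|g|_{B_1}$ for every ball $B\subset B_1$, condition (S) holds for $f+g$ with $\kappa+|g|_{B_1}$ in place of $\kappa$. We may therefore assume $g=0$. Write $N:=\|u\|_{L^\infty(B_1)}$, $\Gamma:=k+\kappa$ and $s_j:=\theta^j/8$.

Fix $z\in B_{3/4}$. Let $J\in\{0,1,\dots,\infty\}$ be the first $j$ for which alternative (i) of Lemma \ref{dich} holds for the ball $B_{s_j}(z)$. Iterating (ii) gives
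\begin{equation}\label{iter}
e(u;z,s_j)\le C(2^{-j}N+\Gamma)\qquad\text{for all integers }0\le j\le J .
\end{equation}
If $J<\infty$, put $R:=s_{J+1}/2$. Then
\begin{equation}\label{stop}
F(D^2u,x)=f\ \text{ in }B_R(z),\qquad e(u;z,R)\le C(N+\Gamma),
\end{equation}
and \eqref{S1} gives $|D^2u|\le C(N+\Gamma)$ in $B_{R/2}(z)$. Whether $J$ is finite or not, we conclude that $e(u;z,s)\le C(N+\Gamma)$ for all $s\le1/8$. By \eqref{second}, this proves \eqref{S1} for $u$. By scaling, the same estimate holds in every smaller ball.

To prove \eqref{S2}, take $z=0$ and $t\le1/64$, and let $i$ be the largest index with $s_i\ge\sqrt t$. Then $2^{-i}\le Ct^\gamma$ for some $\gamma=\gamma(\theta)>0$. If $i\le J$, then \eqref{iter} and the estimate just proved, applied in $B_{s_i}$, give
\[
\sup_{B_t}|D^2u|\le C(t^\gamma N+\Gamma).
\]
If $i>J$, then $t/R\le2\sqrt t\le1/4$. By \eqref{stop} and the assumed inequality \eqref{S2} in $B_R$,
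\[
\sup_{B_t}|D^2u|\le H\inf_{B_t}|D^2u|+C\big(\sigma(2\sqrt t)N+\Gamma\big).
\]
So we may take $\overline\sigma(t)=\max\{t^\gamma,\sigma(2\sqrt t)\}$ for $t\le1/64$, and $\overline\sigma(t)=1$ otherwise.
\end{proof}

\section{Dini data}\label{sec3}

Here we verify (S) under the hypotheses of Corollary \ref{dini}. No free boundary is involved, and the method is Caffarelli's iteration \cite{C}. Closely related estimates are due to Kovats \cite{Ko} for nonlinear equations with Dini data, to Dong and Kim \cite{DK} for linear equations with Dini mean oscillation, and to Dong \cite{D} for linear equations that are measurable in one variable. We give a proof in the form that we need. Constants may now depend on $\alpha$ and on the quantities listed in Corollary \ref{dini}.

\begin{prop}\label{schauder}
Assume {\rm (H1)}, {\rm (H2)}, and either {\rm (H3)}--{\rm (H4)} or {\rm (H5)}. Then {\rm (S)} holds with $\kappa=1$ for every $\alpha\in(0,1)$.
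\end{prop}

Let $M'$ denote the matrix $M$ with its $(n,n)$ entry replaced by zero. If $G$ satisfies (H2), then ellipticity in the direction $e_n\otimes e_n$ gives
\begin{equation}\label{nn}
|M_1-M_2|\le C\big(|M_1'-M_2'|+|G(M_1,x)-G(M_2,x)|\big).
\end{equation}
A \emph{profile} is the sum of a polynomial of degree at most two and a $C^{1,1}$ function of $x_n$. For a profile $P$, the matrix $(D^2P)'$ is constant. A \emph{model} is an operator $\overline G(M,x_n)$ satisfying (H1) and (H2) such that one of the following holds:
\begin{enumerate}
\item[(a)] $\overline G(M)=F(M_0+M,y)-F(M_0,y)$ for some $M_0$ and $y$, where $F$ satisfies (H3);
\item[(b)] $n=2$;
\item[(c)] $\overline G$ is linear in $M$.
\end{enumerate}

\begin{lem}\label{model}
Let $\overline G$ be a model. For any continuous boundary values on $\partial B_{3/4}$, the equation $\overline G(D^2h,x_n)=0$ has a solution $h\in C(\overline B_{3/4})\cap C^{1,1}_{\rm loc}(B_{3/4})$ such that
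\[
\sup_{B_{s/4}(z)}|D^2h|+s^{\bar\alpha}[(D^2h)']_{C^{\bar\alpha}(B_{s/4}(z))}\le Cs^{-2}\|h\|_{L^\infty(B_{3/4})}
\quad\text{if }B_s(z)\subset B_{3/4}.
\]
In cases {\rm(b)} and {\rm(c)}, $\bar\alpha$ and $C$ depend only on $n,\lambda_0,\lambda_1$.
\end{lem}

\begin{proof}
Case (a) is (H3). In the other cases, first mollify $\overline G$ in $x_n$, so that $h$ is $C^2$ by \cite[Theorem 8.1]{CC}. Then $h$ and its difference quotients in the directions $e_1,\dots,e_{n-1}$ solve linear equations $a_{ij}\partial_{ij}w=0$ with ellipticity constants $\lambda_0,\lambda_1$. In case (c), $a=a(x_n)$. These equations have interior $C^{1,\bar\alpha}$ estimates depending only on $n,\lambda_0,\lambda_1$. For $n=2$ this is \cite[Theorem 12.4]{GT}. For $a=a(x_n)$ it follows from the $W^{2,p}$ estimate of \cite{KK} with $p>n$. Applying the estimate first to $h$ and then to its difference quotients bounds $(D^2h)'$ in $C^{\bar\alpha}$. Then \eqref{nn} bounds $D^2h$. The mollification is removed using equicontinuity up to the boundary \cite[Proposition 4.14]{CC} and stability \cite[Theorem 3.8]{CCKS}.
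\end{proof}

\begin{lem}\label{approx}
There exist $\vartheta\in(0,1/8)$ and $\eta_0>0$ with the following property. Let $G$ satisfy {\rm(H2)}, let $\overline G$ be a model, and suppose that
\[
|G(M,x)-\overline G(M,x_n)|\le b(x)|M|+c(x),\qquad\|b\|_{L^n(B_1)}\le\eta_0,
\]
with $b,c$ bounded. If $G(D^2v,x)=0$ in $B_1$ and $E:=\|v\|_{L^\infty(B_1)}$, then there is a profile $T$ with $\overline G(D^2T,x_n)=0$ such that
\[
|T(0)|+|\nabla T(0)|+\sup|D^2T|\le CE,\qquad
\vartheta^{-2}\|v-T\|_{L^\infty(B_\vartheta)}\le\tfrac14E+C\|c\|_{L^n(B_1)} .
\]
If $\overline G$ does not depend on $x_n$, then $T$ is a polynomial. The constants depend only on $n,\lambda_0,\lambda_1$ and on those in Lemma \ref{model}.
\end{lem}

\begin{proof}
Let $h$ be given by Lemma \ref{model} with $h=v$ on $\partial B_{3/4}$, so that $|h|\le E$. By the interior and global H\"older estimates, $v$ and $h$ are bounded in $C^\gamma(\overline B_{3/4})$ by $C(E+\|c\|_{L^n})$ for a universal $\gamma>0$. For small $\delta>0$ we have $|G(D^2h,x)|\le C\delta^{-2}Eb+c$ in $B_{3/4-\delta}$. The ABP estimate for $v-h$ in this ball gives
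\[
\|v-h\|_{L^\infty(B_{3/4-\delta})}\le C(\delta^\gamma+\delta^{-2}\eta_0)E+C\|c\|_{L^n}.
\]
Let $T$ be the profile with the same value and gradient as $h$ at $0$, with $(D^2T)'=(D^2h)'(0)$, and with $\partial_{nn}T$ determined by $\overline G(D^2T,x_n)=0$. By \eqref{nn}, $\sup|D^2T|\le CE$ and $|D^2(h-T)|\le CE|x|^{\bar\alpha}$ in $B_{1/8}$. Thus
\[
\vartheta^{-2}\|v-T\|_{L^\infty(B_\vartheta)}\le C\big(\vartheta^{\bar\alpha}+\vartheta^{-2}\delta^\gamma+\vartheta^{-2}\delta^{-2}\eta_0\big)E+C\vartheta^{-2}\|c\|_{L^n}.
\]
Choose $\vartheta$, then $\delta$, and then $\eta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{schauder}]
Since $\omega$ is nondecreasing, the hypotheses survive rescaling. So let $F(D^2v,x)=f+g$ in $B_1$, and set $N:=\|v\|_{L^\infty(B_1)}+|g|_{B_1}+1$. Fix $z\in B_{3/4}$ and let $s_j:=s_0\vartheta^j$, where $s_0\le1/8$ is small.

Under (H4), let $\pi_j(x)\equiv y_j$ be the point associated with $B_{s_j}(z)$. Under (H5), let $\pi_j(x):=(z_1,\dots,z_{n-1},x_n)$ if $|x_n-z_n|<s_0$, and $\pi_j(x):=z$ otherwise. In both cases
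\[
\Big(\fint_{B_{s_j}(z)}\beta(x,\pi_j(x))^n\,dx\Big)^{1/n}\le\omega(s_j).
\]
Put $G_j(M,x_n):=F(M,\pi_j(x))-f(\pi_j(x))-g(z)$. We construct profiles $P_j$ with $G_j(D^2P_j,x_n)=0$, which are polynomials under (H4). Let $P_0$ be the solution that depends only on $x_n$ and vanishes at $z$ with its gradient. Then $\sup|D^2P_0|\le CN$. Given $P_j$, set
\[
p_j:=1+\sup|D^2P_j|,\qquad E_j:=s_j^{-2}\|v-P_j\|_{L^\infty(B_{s_j}(z))},\qquad a_j:=\omega(s_j)p_j+s_j^\alpha N .
\]
We apply Lemma \ref{approx} to $s_j^{-2}(v-P_j)(z+s_jx)$. The model is the rescaling of $G_j(D^2P_j+M,x_n)$, the function $b$ is the rescaling of $\beta(x,\pi_j(x))$, and $c=p_jb+s_j^\alpha N$. The smallness condition on $b$ holds if $s_0$ is small. We obtain $T$, and $\widetilde P:=P_j+s_j^2T((\cdot-z)/s_j)$ solves $G_j(D^2\widetilde P,x_n)=0$.

Under (H5) we have $G_{j+1}=G_j$, and we take $P_{j+1}:=\widetilde P$. Under (H4),
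\[
|G_{j+1}(M)-G_j(M)|\le\big(\beta(x,y_j)+\beta(x,y_{j+1})\big)(1+|M|)\quad\text{for every }x .
\]
Averaging over $B_{s_{j+1}}(z)$ bounds the left-hand side by $C\omega(s_j)(1+|M|)$. By ellipticity we can then take $P_{j+1}:=\widetilde P+\xi|x-z|^2$ with $|\xi|\le C\omega(s_j)(p_j+E_j)$. In both cases, for $s_0$ small and $R_j:=P_{j+1}-P_j$,
\begin{equation}\label{rec}
E_{j+1}\le\tfrac12E_j+Ca_j,\qquad
s_j^{-2}|R_j(z)|+s_j^{-1}|\nabla R_j(z)|+\sup|D^2R_j|\le C_1(E_j+a_j).
\end{equation}

It follows that $X_j:=p_j+2C_1E_j$ satisfies $X_{j+1}\le(1+C\omega(s_j))X_j+Cs_j^\alpha N$. The Dini condition gives $\sum\omega(s_j)<\infty$, and so $X_j\le CN$. Hence $a_j\le CN(\omega(s_j)+s_j^\alpha)$. By \eqref{rec}, $N^{-1}\sum_{i\ge j}(E_i+a_i)\to0$ at a rate depending only on the data. Therefore $P_j$ converges to a profile $P^z$ with
\begin{equation}\label{exp}
\sup|D^2P^z|\le CN,\qquad\|v-P^z\|_{L^\infty(B_s(z))}\le\sigma_1(s)Ns^2\quad\text{for }s\le s_0,
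\end{equation}
where the modulus $\sigma_1$ depends only on the data. In particular $e(v;z,s)\le CN$, and \eqref{S1} follows from \eqref{second}.

For $i<n$ and $l\le n$, the mixed second difference quotient of a profile $P$ in the directions $e_i,e_l$ equals the constant $\partial_{il}P$. By \eqref{exp}, the same quotient of $v$ at $z$, with step $s\le s_0/4$, is within $C\sigma_1(4s)N$ of $\partial_{il}P^{\tilde z}$ whenever $\tilde z\in B_{3/4}$ and $|z-\tilde z|\le s$. Consequently $(D^2v(z))'=(D^2P^z)'$ for a.e. $z$, and
\[
|(D^2v(z))'-(D^2v(\tilde z))'|\le C\sigma_1(8t)N\qquad\text{for a.e. }z,\tilde z\in B_t,\quad t\le s_0/8 .
\]
Moreover, $|(D^2v)'|\le2|D^2v|$, while $|D^2v|\le C(|(D^2v)'|+|f|+|g|)$ by \eqref{nn}. This proves \eqref{S2} for $t\le s_0/8$. For larger $t$ it follows from \eqref{S1}.
\end{proof}

\section{Counterexamples}\label{sec4}

The theorem of \cite{ALS} suggests two simpler hypotheses in place of (S): that the equation has one $C^{1,1}$ solution, or that all of its solutions satisfy \eqref{S1}. We show that neither is sufficient. Throughout this section $n=2$, and $(r,\phi)$ are polar coordinates.

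\subsection{One regular solution does not suffice}

Consider the convex operator $F(M)=\tr M+M_{22}^+$ and the function $v=r^2\cos4\phi+7x_2^2\in C^{1,1}$. A computation gives
\[
\partial_{22}v=14-6\cos2\phi-6\cos4\phi-2\cos6\phi\ge0 ,
\]
so $f:=F(D^2v)=\Delta v+\partial_{22}v$. The function
\[
w=\tfrac72r^2-\tfrac32r^2\log r\,\cos2\phi+\tfrac12r^2\cos4\phi+\tfrac1{16}r^2\cos6\phi
\]
satisfies $\Delta w=\partial_{22}v$ and $\partial_{22}w=3\log r+O(1)$. For large $A$, the function $u=v+w+A(x_1^2-x_2^2)$ has $\partial_{22}u<0$ a.e. in $B_1$. Hence $F(D^2u)=\Delta u=f$. So $u$ solves \eqref{main} with $\Omega=B_1$ and is not $C^{1,1}$.

\subsection{The $C^{1,1}$ estimate alone does not suffice}

In the next example every solution of the equation is regular, and the singularity is produced by the set $B_1\setminus\Omega$.

\begin{thm}\label{counter}
There exists a uniformly elliptic operator $L=a_{ij}(x)\partial_{ij}$ on $\mathbb R^2$, with continuous coefficients that are smooth away from the origin, such that:
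\begin{enumerate}
\item[\rm(i)] for every $\alpha\in(0,1)$, estimate \eqref{S1} holds for $Lv=g$ in all balls, with $\kappa=0$ and $H=H(\alpha)$;
\item[\rm(ii)] there are an open set $\Omega\subset B_1$ and $u\in\bigcap_{p<\infty}W^{2,p}(B_1)$ such that $Lu=0$ in $\Omega$ and $D^2u$ is bounded in $B_1\setminus\Omega$, but $D^2u$ is unbounded in every neighborhood of the origin.
\end{enumerate}
\end{thm}

The operator differs from the Laplacian in a sequence of disjoint discs. Each disc reduces the Hessian of a harmonic quadratic polynomial near its center and has no effect on the polynomial outside, like the neutral inclusions of Hashin and Shtrikman \cite{HS}. A source can then be placed near the center, where the Hessian is bounded, and the effects of these sources accumulate at the origin.

For a trace-free $Q\in\mathcal S$ write $q_Q(x):=\frac12\langle Qx,x\rangle$. Let $\eta>0$ be a small absolute constant, to be fixed in Lemma \ref{S1L}.

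\begin{lem}\label{block}
For each integer $\nu\ge1$ there are $\delta^\nu\in(0,1)$, a smooth symmetric matrix field $a^\nu$, and smooth functions $\mu^\nu=e^{\chi(\log r)}$ and $Z^\nu$ on $\mathbb R^2$ such that:
\begin{enumerate}
\item[\rm(a)] $\tr a^\nu=2$, $|a^\nu-\iid|\le C\eta/\nu$, and $a^\nu=\iid$ outside $B_1$;
\item[\rm(b)] $0\le\chi'\le\eta$, $|\chi''|\le\eta$, $\mu^\nu=1$ outside $B_1$, and $\mu^\nu=1/\nu$ in $B_{\delta^\nu}$;
\item[\rm(c)] $\tr\big(a^\nu D^2(\mu^\nu q_Q)\big)=0$ for every trace-free $Q$;
\item[\rm(d)] $Z^\nu=\log r$ outside $B_1$, and $\tr(a^\nu D^2Z^\nu)=0$ outside $B_{\delta^\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\delta^\nu$ small there is a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\infty)$, $\chi=-\log\nu$ on $(-\infty,\log\delta^\nu]$, and $|\chi'|,|\chi''|\le\eta/\nu$. Evaluating $\chi'$ and $\chi''$ at $\log r$, set
\[
X:=(2+\chi')(1+\chi')+\chi'',\qquad Y:=2-\chi',\qquad\gamma(r):=\frac{X-Y}{X+Y},
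\]
and $a^\nu:=(1-\gamma)e_r\otimes e_r+(1+\gamma)e_\phi\otimes e_\phi$. Since $\gamma$ vanishes for $r\le\delta^\nu$ and for $r\ge1$, the field $a^\nu$ is smooth, and (a) and (b) hold. For $U=\mu^\nu q_Q$ we have
\[
U_{rr}=XU/r^2,\qquad U_r/r+U_{\phi\phi}/r^2=-YU/r^2 .
\]
As $(1-\gamma)X=(1+\gamma)Y$, this gives (c). For (d), take the radial function with $Z(1)=0$ and $Z'(r)=\exp\big(-\int_1^r\frac{1+\gamma(s)}{1-\gamma(s)}\frac{ds}s\big)$. Multiply it by a smooth cutoff that vanishes near $0$ and equals one outside $B_{\delta^\nu/2}$.
\end{proof}

Choose integers $d^\nu\ge\sup|D^2Z^\nu|$. Let $\nu_1\le\nu_2\le\cdots$ be the sequence in which each $\nu\ge1$ occurs exactly $d^\nu$ times, and put
\begin{equation}\label{Mj}
\epsilon_j:=1/d^{\nu_j},\qquad M_j:=\sum_{i<j}\epsilon_i .\qquad\text{Then}\quad M_j\le\nu_j\le j\quad\text{and}\quad M_j\to\infty .
\end{equation}
Let $R_0=1$, and let $0<R_j\le R_{j-1}/100$ be radii to be chosen later. For $j\ge1$ set $y_j:=2R_je_1$ and $D_j:=B_{R_j}(y_j)$. Define
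\[
a(x):=a^{\nu_j}\Big(\frac{x-y_j}{R_j}\Big),\qquad\mu(x):=\mu^{\nu_j}\Big(\frac{x-y_j}{R_j}\Big)\qquad\text{in }D_j,
\]
and $a:=\iid$, $\mu:=1$ elsewhere. Since $\nu_j\to\infty$, $a$ is continuous. For trace-free $Q$ let
\[
W_j^Q:=(\mu-1)\,q_Q(\cdot-y_j)\,\mathbf 1_{D_j},\qquad U_Q:=q_Q+\sum_jW_j^Q .
\]
In $D_j$ the function $U_Q$ differs from $\mu\,q_Q(\cdot-y_j)$ by an affine function. By Lemma \ref{block}, $U_Q\in C^{1,1}_{\rm loc}(\mathbb R^2)$ and
\begin{equation}\label{UQ}
LU_Q=0,\qquad|D^2U_Q-\mu Q|\le C\eta\mu|Q|\qquad\text{a.e.}
\end{equation}

\begin{lem}\label{S1L}
If $\eta$ is a sufficiently small absolute constant, then part {\rm(i)} of Theorem \ref{counter} holds for every choice of the radii.
\end{lem}

\begin{proof}
For a ball $B=B_s(z)$ let $\mu_B:=\sup_B\mu$. We first show that
\begin{equation}\label{logmu}
\fint_B\log^2(\mu_B/\mu)\le C\eta^2 .
\end{equation}
Suppose that $B$ meets a disc $D_j$ with $R_j\ge10s$. Then it meets no other disc, and Lemma \ref{block}(b) gives
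\[
0\le\log\frac{\mu_B}{\mu(x)}\le\eta\log\frac{|z-y_j|+s}{|x-y_j|}\quad\text{in }B .
\]
The last fraction is at most $3$ if $|z-y_j|\ge2s$, and at most $3s/|x-y_j|$ otherwise. This gives \eqref{logmu}. If instead all the discs meeting $B$ have $R_j<10s$, then, since $\mu_B\le1$,
\[
\int_B\log^2(\mu_B/\mu)\le\eta^2\sum_{R_j<10s}\int_{D_j}\log^2\frac{R_j}{|x-y_j|}\,dx\le C\eta^2s^2 .
\]

Let $V_{Q,B}:=U_Q/\mu_B$. By \eqref{UQ}, \eqref{logmu} and the inequality $1-t\le\log(1/t)$, we have $\fint_B|D^2V_{Q,B}-Q|^2\le C\eta^2|Q|^2$. In the plane $W^{2,2}$ embeds in $L^\infty$. With Poincar\'e's inequality this gives
\begin{equation}\label{corr}
LV_{Q,B}=0,\qquad\sup_B|D^2V_{Q,B}|\le C|Q|,\qquad e(V_{Q,B}-q_Q;z,s)\le C\eta|Q| .
\end{equation}

Now let $Lv=g$ in $B_\rho(y)$, and put $N:=\rho^{-2}\|v\|_{L^\infty(B_\rho(y))}+|g|_{B_\rho(y)}$. Fix $z\in B_{3\rho/4}(y)$, and let $s_i:=\vartheta^i\rho/8$ and $v_0:=v-g(z)|x-z|^2/4$. Since $\tr a=2$, we have $Lv_0=g-g(z)$. Suppose that $v_i$ solves the same equation, and let $E_i:=e(v_i;z,s_i)$. Lemma \ref{approx}, with the Laplacian as model, gives a trace-free $Q_i$ with
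\[
|Q_i|\le CE_i,\qquad e(v_i-q_{Q_i};z,s_{i+1})\le\tfrac14E_i+C\vartheta^{i\alpha}N .
\]
Set $v_{i+1}:=v_i-V_{Q_i,B_{s_{i+1}}(z)}$. For $\eta$ small, \eqref{corr} gives $E_{i+1}\le\frac12E_i+C\vartheta^{i\alpha}N$. Thus $\sum E_i\le C(\alpha)N$. Using \eqref{corr} once more,
\[
e(v;z,s_i)\le|g(z)|+E_i+C\sum_{l<i}|Q_l|\le C(\alpha)N\qquad\text{for all }i .
\]
The lemma follows from \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
It remains to choose the radii and prove (ii). Let $Z_j$ be the function $\epsilon_jR_j^2Z^{\nu_j}((x-y_j)/R_j)$ minus its tangent plane at the origin. Then $|D^2Z_j|\le1$. Outside $D_j$, the function $Z_j$ equals $\epsilon_jR_j^2\log|x-y_j|$ up to an affine function. In particular,
\[
D^2Z_j(0)=\epsilon_jQ_*,\qquad Q_*:=\tfrac14\diag(-1,1).
\]
Define
\[
\tilde u:=\sum_j\big(Z_j+M_jW_j^{Q_*}\big).
\]
For $2<p<\infty$ the $j$-th term has $W^{2,p}(B_1)$ norm at most $C_p\,jR_j^{2/p}$, so the series converges in $W^{2,p}(B_1)$. The annulus $\{R_j/2\le|x|\le3R_j\}$ contains $D_j$, and on it
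\begin{equation}\label{decomp}
D^2\tilde u=D^2Z_j+M_jD^2U_{Q_*}+T_j,\qquad
T_j:=\sum_{i<j}(D^2Z_i-\epsilon_iQ_*)+\sum_{i>j}D^2Z_i .
\end{equation}
There $T_j$ is trace-free, and differentiating the logarithms gives
\begin{equation}\label{Tj}
|T_j|+R_j|\nabla T_j|\le C\Big(\frac{R_j}{R_{j-1}}+\frac{R_{j+1}^2}{R_j^2}\Big)\le C .
\end{equation}
Let $h_j:=\tr((a-\iid)T_j)\,\mathbf 1_{D_j}$. This function is smooth, and by \eqref{Tj}
\[
\|h_j\|_{C^{1/2}(\mathbb R^2)}\le A_j\big(R_j^{1/2}R_{j-1}^{-1}+R_{j+1}^2R_j^{-5/2}\big),
\]
where $A_j$ depends on $\nu_j$ but not on the radii. Choose $R_1,R_2,\dots$ successively so small that each of the two terms on the right contributes at most $2^{-j}$. Then $h:=\sum h_j\in C^{1/2}(\mathbb R^2)$.

Let $v$ solve $Lv=h$ in $B_2$ with zero boundary values. By Lemma \ref{S1L}, $v\in C^{1,1}(B_1)$. Let $\Lambda_j$ be the closed disc with center $y_j$ and radius $\delta^{\nu_j}R_j$, and set
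\[
u:=\tilde u-v,\qquad\Omega:=B_1\setminus\Big(\{0\}\cup\bigcup_j\Lambda_j\Big).
\]
The set $\Omega$ is open. In $D_j\setminus\Lambda_j$ we have $L\tilde u=h_j$ by \eqref{decomp}, \eqref{UQ} and Lemma \ref{block}(d). Almost everywhere outside the discs $D_j$ we have $L\tilde u=\Delta\tilde u=0$. Hence $Lu=0$ in $\Omega$.

In $\Lambda_j$ we have $D^2U_{Q_*}=Q_*/\nu_j$. By \eqref{Mj}, \eqref{decomp} and \eqref{Tj}, $D^2u$ is bounded there uniformly in $j$. On $\{R_j/2<|x|<R_j\}$, however, $D^2U_{Q_*}=Q_*$, and so $D^2u=M_jQ_*+O(1)$. Since $M_j\to\infty$, the proof is complete.
\end{proof}

\begin{rem}
The construction relies on the dependence of the operator on $x$. We do not know whether \eqref{S1} alone implies $C^{1,1}$ regularity for \eqref{main} when $F=F(M)$.
\end{rem}

\end{document}
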